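\documentclass[twocolumn,american]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\setcitestyle{super}
\newcommand{\inlinecite}[1]{Ref.~\citenum{#1}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Dp}{\Delta_{\mathrm p}}
\newcommand{\Dh}{\Delta_{\mathrm h}}

\begin{document}

\title{Standard basis operator method with exact multiplication rules for the single and two-component Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We close the equations of motion of the standard basis operator (SBO) method so that all multiplication rules of these operators hold, which is not the case in the random phase approximation (RPA). The local part of the inverse static susceptibility is treated as an unknown matrix, and the rules are shown to determine it uniquely. The resulting equations have a solution with positive spectral weights for all couplings, all nonzero temperatures and any finite number of on-site states. They can be made exact to any prescribed order in the hopping. With input from only two sites, they are exact through third order and give the exact $1/z$ term of the critical line, $z$ being the coordination number. RPA fails at second order, and single-site dynamical mean-field theory at third. In the two-component case, thermal and quantum inter-species fluctuations are both included. We obtain the shift of the Mott lobes that they cause, and a transition to counterflow superfluidity.
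\end{abstract}

\maketitle

\section{Introduction}

The Bose-Hubbard model\cite{fisher} is the usual testing ground for theories of strongly interacting bosons. Mean-field theory explains the shape of its phase diagram, and Monte-Carlo simulations\cite{qmc} locate the critical line precisely. Green's function methods lie between the two. They are inexpensive, and they deliver real-frequency spectra together with the phase boundary.

One of them is the standard basis operator (SBO) method of Haley and Erd\H{o}s,\cite{haley} applied to lattice bosons by Sajna \emph{et al.}\cite{sajna} Urba\'nski and Polak\cite{up} recently extended it to an arbitrary number of on-site states, which removed spurious discontinuities of the critical line at nonzero temperature. They left two problems open. First, the Random Phase Approximation (RPA), which closes the equations of motion, violates the multiplication rules of SBO. The self-consistency equations are therefore overdetermined, and they asked whether some other decoupling preserves the algebra. Second, for two bosonic species they could treat the inter-species interaction only at the mean-field level. Their attempt with composite operators gave neither a closed set of equations nor a dispersing counterflow mode.

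Fixing parameters by local sum rules is an old idea. It underlies the composite operator method,\cite{com} the two-particle self-consistent approach,\cite{tpsc} and the adaptive Onsager term of classical statistics, which has also been combined with the Bethe approximation.\cite{opper,yasuda} The difficulty begins when a whole matrix of rules is imposed. Positivity can be lost in projective truncations,\cite{pta} and a matrix version of the Moriya correction has been expected to be nonunique.\cite{kaufmann} Bosonic dynamical mean-field theory (DMFT)\cite{byczuk,hubener,anders} satisfies the local rules by solving an impurity model, but its self-energy is local. The quantum Gutzwiller approach\cite{colussi} treats fluctuations in mixtures at the harmonic level.

This work solves both problems of \inlinecite{up} in the normal phase at nonzero temperature. We use Mori's representation of the Green's function\cite{mori} and the sum-rule idea just described. What is new, to our knowledge, is a closure in which the full matrix of rules provably has a unique solution, and which stays positive and solvable at every coupling while reaching any prescribed order in the hopping. All results are analytic.

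Section \ref{sec:form} sets up the exact equations. Section \ref{sec:sc} closes them and states their properties, which are proved in Appendices \ref{app:solv} and \ref{app:order}. Section \ref{sec:res1} compares the outcome with RPA and DMFT for one species. Section \ref{sec:two} treats two species, with results in Sec.~\ref{sec:res2}. A two-site calculation is placed in Appendix \ref{app:dimer}. Section \ref{sec:concl} gives the conclusion and the limitations.

\section{Formalism\label{sec:form}}

We consider a hypercubic lattice with $z=2d$ neighbors at temperature $T>0$. Each species $\xi$ is restricted to a finite, arbitrarily wide range of boson numbers. A Greek index labels an on-site Fock state, so it is a number for one species and a pair of numbers for two. With $L^i_{\alpha\beta}=(|\alpha\rangle\langle\beta|)_i$, the Hamiltonian is
\begin{equation}
H=\sum_{i\alpha}E_\alpha L^i_{\alpha\alpha}-\sum_\xi J_\xi\sum_{\langle i,j\rangle}a^\dagger_{\xi i}a_{\xi j}.
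\end{equation}
For one species, $E_\alpha=U\alpha(\alpha-1)/2-\mu\alpha$. We write $\epsilon_k=2\sum_{l=1}^d\cos k_l$ and $\gamma_k=\epsilon_k/z$, and $\int_k$ is the Brillouin-zone average. Translations and the $U(1)$ symmetries are assumed unbroken. In terms of the occupancies $D_\alpha=\langle L_{\alpha\alpha}\rangle$, the multiplication rules read
\begin{equation}
\langle L^i_{\alpha\alpha'}L^i_{\beta\beta'}\rangle=\delta_{\alpha'\beta}\delta_{\alpha\beta'}D_\alpha .\label{rules}
\end{equation}

Transitions $c=(\alpha,\alpha')$ fall into independent blocks of fixed $q=\alpha'-\alpha$. For $q\neq0$ we put $L_c=L_{\alpha\alpha'}$. For $q=0$ we put $L_c=L_{\alpha\alpha}-D_\alpha$ and omit one state. Equation (\ref{rules}) is then equivalent to
\begin{equation}
\langle[L_c,L^\dagger_{c'}]\rangle=K_{cc'},\qquad
\tfrac12\langle\{L_c,L^\dagger_{c'}\}\rangle=S_{cc'} .
\end{equation}
For $q\ne0$ these matrices are diagonal, with
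\begin{equation}
K_{cc}=D_\alpha-D_{\alpha'},\qquad S_{cc}=\tfrac12(D_\alpha+D_{\alpha'}).
\end{equation}
For $q=0$ we have $K=0$ and $S_{\alpha\beta}=D_\alpha\delta_{\alpha\beta}-D_\alpha D_\beta$. A block in which $q$ is a single boson of species $\xi$ will be called a hopping block. There $a_\xi=\sum_cv_cL_c$ with $v_c=\sqrt{\alpha'_\xi}$, and we set $\Delta_c=E_{\alpha'}-E_\alpha$.

Following Mori,\cite{mori} we use the scalar product
\begin{equation}
(O|O')=\int_0^{1/T}\mathrm d\tau\,\langle e^{\tau H}\delta O^\dagger e^{-\tau H}\delta O'\rangle ,
\end{equation}
where $\delta O=O-\langle O\rangle$. The Liouvillian $\mathcal LO=[H,O]$ is Hermitian, and $(O|\mathcal LO')=\langle[O^\dagger,O']\rangle$. The Gram matrix of the normalized Bloch sums $L^\dagger_{ck}$ is the static susceptibility $\chi_k$. Let $\Gamma_k=\chi_k^{-1}$. If we orthonormalize these operators and complete them to a basis, $\mathcal L$ becomes
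\begin{equation}
\mathbb L_k=\begin{pmatrix}\Gamma_k^{1/2}K\Gamma_k^{1/2}&\Gamma_k^{1/2}b_k^\dagger\\ b_k\Gamma_k^{1/2}&h_k\end{pmatrix},\label{L}
\end{equation}
which defines $b_k$ and the Hermitian matrix $h_k$. The spectral measure $\nu_k$ of the operators $L^\dagger_{ck}$ is the positive matrix measure given by
\begin{equation}
\int u(x)\,\nu_k(\mathrm dx)=\Gamma_k^{-1/2}[u(\mathbb L_k)]_{11}\Gamma_k^{-1/2}\label{nu}
\end{equation}
for any function $u$. The subscript denotes the upper left block.

The commutator Green's function $G_k(\omega)$ corresponds to $u=x/(\omega-x)$. Block inversion of $\omega-\mathbb L_k$ gives the exact equation of motion
\begin{gather}
\left[\omega-(K+\Sigma_k)\Gamma_k\right]G_k=K+\Sigma_k,\label{eom}\\
\Sigma_k(\omega)=b_k^\dagger(\omega-h_k)^{-1}b_k .
\end{gather}
The memory function $\Sigma_k$ can be recovered from $G_k$ and $\chi_k$ at nonreal $\omega$, since
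\begin{equation}
K+\Sigma_k=\omega\chi_k-\omega\chi_k(G_k+\chi_k)^{-1}\chi_k .\label{recover}
\end{equation}
By the spectral theorem, the equal-time commutator corresponds to $u=x$ and equals $K$. Half the anticommutator is
\begin{equation}
S_k=\int\phi(x)\,\nu_k(\mathrm dx),\qquad\phi(x)=\frac x2\coth\frac x{2T}.\label{Sk}
\end{equation}

\section{Self-consistency equations\label{sec:sc}}

Let us separate the local part of the inverse susceptibility,
\begin{equation}
\Gamma_k=\Lambda-X_k,\qquad\int_kX_k=0 .
\end{equation}
In a hopping block, RPA is Eq.~(\ref{eom}) with $\Sigma_k=0$, $X_k=J\epsilon_kvv^T$, a diagonal $\Lambda$, and $K_{cc}\Lambda_{cc}=\Delta_c$. The bracket in Eq.~(\ref{eom}) is then the matrix $M$ of \inlinecite{up}. This shows why the RPA equations are overdetermined. Each off-diagonal rule needs an off-diagonal element of $\Lambda$, and those elements have been set to zero.

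We therefore leave the whole matrix $\Lambda$ unknown and approximate only the following quantities, which we call the \emph{input}:
\begin{itemize}
\item a smooth Hermitian $X_k$ with zero average;
\item finite matrices $b_k$ and $h_k=h_k^\dagger$, continuous in $k$;
\item real numbers $\tilde\Delta_c$ in the hopping blocks, whose exact values are $K_{cc}\Lambda_{cc}$.
\end{itemize}
As long as $\Gamma_k>0$, Eq.~(\ref{nu}) has positive weights and the correct commutator, whatever the input is. The remaining rules are imposed in every block:
\begin{equation}
\int_kS_k+C=S,\qquad\Gamma_k\geq0\ \text{ for all }k.\label{sc1}
\end{equation}
As in the ideal Bose gas, a condensate term $C$ is allowed only when a mode is soft. It is a sum of terms $uu^\dagger$, where each $u$ is a null vector of some $\Gamma_k$. In the normal phase all $\Gamma_k$ are positive and $C=0$. The critical line is reached when some $\Gamma_k$ first becomes singular.

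For one species, the occupancies follow from their normalization and from
\begin{equation}
K_{cc}\Lambda_{cc}=\tilde\Delta_c .\label{sc2}
\end{equation}
There are now as many equations as unknowns. For two species, Eq.~(\ref{sc2}) is replaced by Eq.~(\ref{sc3}) below. In both cases the following statements hold.

\emph{Property 1.} For every input and all positive occupancies, Eq.~(\ref{sc1}) has exactly one solution $\Lambda$. It is the maximizer of the strictly concave function
\begin{equation}
\Psi(\Lambda)=\int_k\left[T\ln\det\Gamma_k+\Tr F(\mathbb L_k)\right]-\Tr S\Lambda,\label{Psi}
\end{equation}
where $F(x)=T\ln\sigma(x/2T)$ and $\sigma(y)=\sinh y/y$. For $d\le2$ no mode is soft.

\emph{Property 2.} For every input, the complete equations have a solution with all $D_\alpha>0$. Its Green's function has positive spectral weights and obeys all the rules (\ref{rules}).

\emph{Property 3.} Scale all hoppings by a common factor $J$. Suppose that the input is analytic at $J=0$, and that $X_k$, $\Sigma_k$ and $\tilde\Delta_c$ are exact through order $J^r$. Then the solution is unique for small $J$, and $D_\alpha$, $\chi_k$ and $G_k(\omega)$ are exact through order $J^r$ in every block. For each $r$, such an input can be constructed and defined for all $J$.

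By uniqueness, $\Lambda$ inherits the symmetries of the input, including the one that relates $q$ to $-q$. Degenerate transitions with $K_{cc}=0$ need no special treatment, because $K$ is never inverted.

A practical input comes from two sites joined by one bond. Their Hamiltonian is diagonalized once. The even and odd combinations $(L^1_c\pm L^2_c)/\sqrt2$ give matrices $\Gamma_\pm$ and $\Sigma_\pm$ as in Sec.~\ref{sec:form}, with a commutator matrix $K^{\rm d}$. We take
\begin{align}
X_k&=\tfrac12\epsilon_k(\Gamma_--\Gamma_+),\nonumber\\
\Sigma_k&=\frac{z+\epsilon_k}2\Sigma_++\frac{z-\epsilon_k}2\Sigma_-,\label{input}\\
\tilde\Delta_c&=\Delta_c+z\left[\tfrac12K^{\rm d}_{cc}(\Gamma_++\Gamma_-)_{cc}-\Delta_c\right].\nonumber
\end{align}
Both weights in the second line are nonnegative, so this input is admissible. The matrix $b_k$ is obtained by stacking $\sqrt{(z\pm\epsilon_k)/2}\,b_\pm$, and $h=h_+\oplus h_-$. Everything depends on $k$ only through $\epsilon_k$. As in RPA, the equations thus involve finite matrices and one-dimensional integrals over the density of states.

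\emph{Property 4.} The input (\ref{input}) is exact through order $J^3$. If $t=zJ$ is held fixed, the resulting $\Gamma_k$ differs from the exact one by $O(z^{-2})$ in every order of $t$.

\section{Results for single-component Bose-Hubbard model\label{sec:res1}}

Through first order in $1/z$, Appendix \ref{app:order} gives $\Gamma_k=\Lambda-J\epsilon_kvv^T$ in the hopping block, with $\Lambda$ taken to second order in $J$. The mode $k=0$ therefore softens when $zJ\,\Xi=1$, where $\Xi=v^T\Lambda^{-1}v$. At $J=0$, $\Xi$ is the atomic susceptibility
\begin{equation}
g=\sum_cv_c^2\,\frac{e^{-E_\alpha/T}-e^{-E_{\alpha'}/T}}{\Delta_c\sum_\beta e^{-E_\beta/T}} .\label{g}
\end{equation}

Let $\chi^{(2)}$ be the second-order term of the on-site susceptibility $(a_1^\dagger|a_1^\dagger)$ of two sites. To this order, that susceptibility equals $\Xi/(1-J^2\Xi^2)$ with the two-site value of $\Xi$. Each bond thus adds $\chi^{(2)}-J^2g^3$ to $\Xi$. The critical line at any temperature follows:
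\begin{equation}
zJ_cg=1+\frac1z\left(1-\frac{\chi^{(2)}}{J^2g^3}\right)+O(z^{-2}).\label{crit}
\end{equation}

The coefficients become elementary when $T\to0$ inside the $n$-th lobe, with the states $n\pm2$ retained. Put $\Dp=Un-\mu$ and $\Dh=U-\Dp$. Then $g=(n+1)/\Dp+n/\Dh$, and Appendix \ref{app:dimer} gives
\begin{align}
\frac{\chi^{(2)}}{J^2}={}&\frac{(n+1)^3}{\Dp^3}+\frac{n(n+1)(n+2)}{\Dp^2(\Dp+2U)}\nonumber\\
&+\frac{n^3}{\Dh^3}+\frac{(n-1)n(n+1)}{\Dh^2(\Dh+2U)} .\label{chi2}
\end{align}
This limit is known from the hopping expansion.\cite{santos} We use it to measure the error of RPA.

In RPA, the Green's function of $a$ and $L_c^\dagger$ is
\begin{equation}
\frac{v_cK_{cc}}{(\omega-\Delta_c)(1+J\epsilon_kG_0)},\quad G_0=\sum_{c'}\frac{v_{c'}^2K_{c'c'}}{\omega-\Delta_{c'}} .
\end{equation}
The condition used in \inlinecite{up} equates $v_cD_{\alpha'}$ to the $k$-averaged sum of its residues, weighted by the Bose function. To second order, the average of $(1+J\epsilon_kG_0)^{-1}$ is $1+zJ^2G_0^2$. For $T\to0$ only the pole at $-\Dh$ contributes for the two transitions involving $n$, and it has weight $-1$. With $\lambda=zJ^2/U^2$, one finds
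\begin{equation}
D_{n+1}=n(3n+2)\lambda,\quad D_{n-1}=(n+1)(3n+1)\lambda .\label{rpaD}
\end{equation}
The exact value of both occupancies, reproduced by the present scheme, is $n(n+1)\lambda$. RPA thus overestimates them by factors $5/2$ and $4$ in the first lobe. It also gives the Mott insulator the noninteger density $n-(2n+1)\lambda$.

For $n=1$, inserting Eq.~(\ref{rpaD}) into $\Xi=-G_0(0)$ gives
\begin{equation}
\Xi_{\rm RPA}=g-\lambda\left(\frac{21}{\Dh}+\frac{36}{\Dp}-\frac{15}{\Dp+U}\right).
\end{equation}
At the tip, $\Dh=(\sqrt2-1)U$, and we obtain
\begin{equation}
zJ_cg=\begin{cases}1+0.694/z&\text{present scheme (exact)},\\ 1+0.519/z&\text{RPA}.\end{cases}
\end{equation}
RPA misses a quarter of the leading correction to mean-field theory. Its close agreement with Monte-Carlo data at $z=6$ therefore involves compensation between different orders.

The third order separates the present scheme from single-site DMFT. Take two on-site states of equal energy, that is, half-filled hard-core bosons. The two-site levels are $0,0,\pm J$, which gives
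\begin{equation}
\chi_\pm=\pm\frac{e^{\pm J/T}-1}{J[1+\cosh(J/T)]},\quad X_k=\epsilon_kJ\cosh^2\frac J{2T}.\label{hc}
\end{equation}
By Property 4, the term $\epsilon_kJ^3/4T^2$ is exact. It is absent from any theory with a local self-energy, where $X_k=J\epsilon_k$.

\section{SBO for two-component Bose-Hubbard model\label{sec:two}}

For species $A$ and $B$ we use composite states $\alpha=(\alpha_A,\alpha_B)$, with
\begin{equation}
E_\alpha=\sum_\xi\left[\frac{U_\xi}2\alpha_\xi(\alpha_\xi-1)-\mu_\xi\alpha_\xi\right]+U_{AB}\alpha_A\alpha_B .
\end{equation}
The inter-species interaction is never decoupled. Two obstacles to this choice were identified in \inlinecite{up}.

The first is that the hopping blocks of $A$ and $B$ impose competing conditions on the same occupancies. Here each block satisfies its rules through its own $\Lambda$, so no such conflict arises. What remains is that the single-boson transitions form a grid with closed loops, and hence outnumber the states. We put $\rho_c=K_{cc}\Lambda_{cc}-\tilde\Delta_c$ and require, for each state $\beta$,
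\begin{equation}
\sum_{c:\,\alpha'=\beta}S_{cc}\rho_c=\sum_{c:\,\alpha=\beta}S_{cc}\rho_c .\label{sc3}
\end{equation}
The sums run over both hopping blocks. The exact Green's function satisfies this with $\rho_c=0$. For one species the transitions form a chain, and Eq.~(\ref{sc3}) reduces to Eq.~(\ref{sc2}). The weights $S_{cc}$ favor well-populated states, and Properties 1--4 do not depend on this choice.

The second obstacle is that RPA has $X_k=0$ in the counterflow block $q=(1,-1)$ and in the pair block $q=(1,1)$. In Eq.~(\ref{input}) these blocks acquire a nonzero $X_k$ at order $J_AJ_B$, because two sites already contain superexchange. Their modes disperse and can soften.

Both particle numbers are conserved by the scheme. In the block $q=0$, the matrix $b_+$ annihilates the vector representing $n_\xi$. Hence $\Sigma_{k=0}$ and $G_{k=0}$ annihilate it too.

\section{Results for two-component Bose-Hubbard model\label{sec:res2}}

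At zero hopping the solution is the exact atomic one, and by Property 3 it remains unique and analytic for small hopping. Coexisting branches that persist down to $J=0$ at $T>0$, which the mean-field treatment of $U_{AB}$ in \inlinecite{up} allows, are therefore an artifact of that treatment. This does not exclude first-order transitions at larger hopping.

The critical line of species $A$ is given by Eq.~(\ref{crit}) with $J=J_A$ and fixed $J_B/J_A$. The function $g$ is now averaged over the thermal distribution of $n_B$, as in the mean-field boundary of \inlinecite{bar}. Quantum fluctuations of $B$ enter through $\chi^{(2)}$.

Let $(n,m)$ be the unique on-site ground state. Put $\Dp=U_An+U_{AB}m-\mu_A$ and $\Dh=U_A-\Dp$. For $T\to0$, $\chi^{(2)}$ is the expression (\ref{chi2}) for species $A$ plus
\begin{align}
\chi^{(2)}_B={}&J_B^2\,m(m+1)\frac{U_{AB}^2}{U_B^2}\sum_\pm\bigg[\frac{n+1}{\Dp^2(\Dp+U_B\pm U_{AB})}\nonumber\\
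&+\frac n{\Dh^2(\Dh+U_B\pm U_{AB})}\bigg],\label{chiB}
\end{align}
as derived in Appendix \ref{app:dimer}. All denominators are positive, because they are excitation energies of two sites. At order $1/z$, the quantum fluctuations of one species thus always shrink the lobe of the other, for either sign of $U_{AB}$. The related shifts of the gaps are known from the strong-coupling expansion.\cite{iskin} In \inlinecite{up} the hopping $J_B$ has no such effect.

Finally, we locate a transition that RPA lacks altogether. Take a cubic lattice with one boson per site and equivalent species, with $U_{AB}=U/2$. Let $J/U\to0$ at temperatures of order $J_\perp=2J^2/U_{AB}$. Only the states $(1,0)$ and $(0,1)$ remain occupied, each with probability $1/2$. Property 1 holds for any given occupancies and any subset of a block. We therefore insert these values and keep the one operator connecting the two states, for which $K=0$ and $S=1/2$.

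The four low-lying two-site levels are $0,0,\pm J_\perp$, up to a constant.\cite{kuklov,altman} Equation (\ref{hc}) then applies with $J\to J_\perp$, and $\Sigma_\pm=J_\perp^2\chi_\pm/\omega$. With $s=J_\perp/T$ and $\tau=\tanh(s/2)$, Eq.~(\ref{input}) gives
\begin{equation}
\Sigma_k=b_k^2/\omega,\qquad b_k^2=6J_\perp\tau(1+\tau\gamma_k).
\end{equation}
The counterflow mode has energy $\omega_k=b_k\Gamma_k^{1/2}$, a form familiar from the Kondo-Yamaji theory of magnets.\cite{ky} It becomes soft when $\Gamma_k=6J_\perp\cosh^2(s/2)(1-\gamma_k)$. The transition is thus determined by
\begin{equation}
I(s)\equiv\int_k\frac{\phi(\omega_k)}{\Gamma_k}=\frac12 .
\end{equation}

The partial fraction expansion of $\coth$ gives $0\le T+x^2/12T-\phi(x)\le x^4/720T^3$. Using also $\int_k(1+\tau\gamma_k)^2(1-\gamma_k)\le1$, we find
\begin{equation}
I=\frac W{6s\cosh^2\frac s2}+\frac s2\tanh\frac s2-\frac{3\vartheta}{10}s^3\sinh^2\frac s2
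\end{equation}
for some $\vartheta\in[0,1]$. Here $W=\int_k(1-\gamma_k)^{-1}=1.5164$ is Watson's integral.\cite{watson} For $\vartheta=1$, the right-hand side decreases on $0<s\le0.54$ and ends at $0.503$. For $\vartheta=0$ and $s=0.555$, it equals $0.497$. On cooling, counterflow order therefore sets in at
\begin{equation}
1.80<T_c/J_\perp<1.86 .
\end{equation}

In this limit the model is equivalent to half-filled hard-core bosons, for which Monte-Carlo gives $T_c/J_\perp=2.02$.\cite{rigol} Our value is about $10\%$ too low, while a single-site (Weiss) treatment of the exchange gives $3$. RPA applied to the effective spin model gives $3/W=1.98$, which is closer still, but there the exchange has to be supplied by hand. In two dimensions Property 1 excludes long-range order, as the Mermin-Wagner theorem requires.

\section{Conclusion\label{sec:concl}}

A closure that preserves the SBO algebra exists. The multiplication rules that overdetermine RPA are exactly the conditions needed to fix the local inverse susceptibility, and they fix it uniquely. The resulting equations are solvable at all couplings, have positive spectral weights, and can be made exact to any order in the hopping. Two-site input already goes beyond RPA and single-site DMFT in order of accuracy. It also brings inter-species fluctuations and the counterflow transition into the method.

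Several limitations remain. The equations have not been solved numerically, and we do not claim that their critical line at $z=6$ is closer to Monte-Carlo data than that of other methods. Properties 3 and 4 hold at fixed $T>0$, and our $T\to0$ formulas are limits of expansion coefficients. These statements are not uniform in $T$. In particular, the two-site input should not be trusted for states whose thermal occupation is smaller than their virtual one. Uniqueness of the occupancies is proved only for small hopping. Solutions with $C\neq0$ signal condensation but do not describe the condensed phase.

\appendix

\section{Solvability and the critical line\label{app:solv}}

\emph{Concavity.} Denote the integrand of Eq.~(\ref{Psi}) by $\psi(\Gamma)$, and take $\Gamma>0$. For Hermitian $Y$, let $\eta=\mathrm{diag}(\Gamma^{-1/2}Y\Gamma^{-1/2},0)$. The matrix (\ref{L}) built from $\Gamma+\theta Y$ is similar to $\mathbb L(1+\theta\eta)$. With $\omega_m=2\pi mT$, the product formula for $\sinh$ gives
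\begin{align}
\psi(\Gamma+\theta Y)={}&T\ln\det(\Gamma+\theta Y)\nonumber\\
&+T\sum_{m\ne0}\ln\det\left[1+\frac{\mathrm i\mathbb L(1+\theta\eta)}{\omega_m}\right],
\end{align}
where the terms $\pm m$ are summed together.

Let $R_0=1$ and $R_m=\mathbb L(\mathbb L-\mathrm i\omega_m)^{-1}$. The derivatives at $\theta=0$ are
\begin{align}
\psi'&=T\sum_m\Tr R_m\eta=\Tr\phi(\mathbb L)\eta=\Tr S_kY,\\
\psi''&=-T\sum_m\Tr R_m\eta R_m\eta\nonumber\\
&=-T\sum_{jl}|\eta_{jl}|^2\frac{\sigma((x_j-x_l)/2T)}{\sigma(x_j/2T)\,\sigma(x_l/2T)} .\label{hess}
\end{align}
The last line is written in the eigenbasis of $\mathbb L$, with eigenvalues $x_j$. It follows by partial fractions from $T\sum_m(x-\mathrm i\omega_m)^{-1}=\frac12\coth(x/2T)$. Since $\sigma>0$, $\psi$ is strictly concave.

\emph{The maximum.} The set of $\Lambda$ with all $\Gamma_k\ge0$ is closed and convex. On it $\Lambda=\int_k\Gamma_k\ge0$, and $\Psi$ is upper semicontinuous by Fatou's lemma. We have $F(x)\le|x|/2$, and the trace norm of $\Gamma^{1/2}K\Gamma^{1/2}$ is at most $\Tr|K|\Gamma$. Hence
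\begin{equation}
\Psi\le-\Tr\left(S-\tfrac12|K|\right)\Lambda+O(1+\|\Lambda\|^{1/2}).\label{coer}
\end{equation}
The matrix $S-|K|/2$ is positive definite. For $q\neq0$ its entries are $\min(D_\alpha,D_{\alpha'})$, and for $q=0$ it is a nondegenerate covariance matrix. So $\Psi$ attains a finite maximum. At the maximum, $\Gamma_k>0$ for almost every $k$, and strict concavity makes the maximizer unique.

Now take any $Y$ with $\Gamma_k+Y>0$ for all $k$. The difference quotients of $\psi$ are monotone, so they may be integrated in the limit. Maximality gives
\begin{equation}
\int_k\Tr S_kY\le\Tr SY .
\end{equation}
The choice $Y=1$ shows that $S_k$ is integrable. Thus $C=S-\int_kS_k$ satisfies $\Tr CY\ge0$.

Suppose that $u^\dagger Yu>0$ for every unit null vector $u$ of every $\Gamma_k$. By compactness, a small positive multiple of $Y$ is then allowed above. The separation theorem therefore places $C$ in the closed cone generated by the matrices $uu^\dagger$. If there are no null vectors, $C=0$. This is Eq.~(\ref{sc1}).

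Conversely, if $\Lambda$ solves Eq.~(\ref{sc1}), concavity gives
\begin{equation}
\Psi(\Lambda')-\Psi(\Lambda)\le-\Tr C(\Lambda'-\Lambda)\le0
\end{equation}
for every allowed $\Lambda'$. Hence $\Lambda$ is the maximizer.

If $\Gamma_{k_0}u=0$ for a unit vector $u$, smoothness and positivity imply $u^\dagger\Gamma_ku=O(|k-k_0|^2)$. Since $\phi\geq T$, we have $u^\dagger S_ku\ge T/u^\dagger\Gamma_ku$. This is not integrable for $d\le2$, which completes the proof of Property 1.

The maximizer depends continuously on positive $D$. Indeed, the bound (\ref{coer}) is locally uniform, and the part of $\Psi$ that depends on $D$ is jointly continuous. Any limit of maximizers is therefore the unique maximizer.

\emph{The occupancies.} Fix a transition $c$ in a hopping block and put $\bar\nu=\int_k(\nu_k)_{cc}$. Equation (\ref{sc1}) implies
\begin{equation}
\int(\phi+\tfrac x2)\,\mathrm d\bar\nu\le D_\alpha,\qquad\int(\phi-\tfrac x2)\,\mathrm d\bar\nu\le D_{\alpha'} .
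\end{equation}
The logarithmic mean $\ell(a,b)=\int_0^1a^\theta b^{1-\theta}\mathrm d\theta$ obeys $\ell(\phi+x/2,\phi-x/2)=T$. H\"older's inequality then gives $T\bar\nu(\mathbb R)\le\ell(D_\alpha,D_{\alpha'})$, a bound of Roepstorff's type.\cite{roep} Using Jensen's inequality as well,
\begin{equation}
\Lambda_{cc}\ge\int_k\frac1{(\chi_k)_{cc}}\ge\frac1{\bar\nu(\mathbb R)}\ge\frac T{\ell(D_\alpha,D_{\alpha'})}.
\end{equation}
Write $D_\alpha\propto e^{-y_\alpha/T}$, with $y=0$ for one reference state. The last inequality says that
\begin{equation}
K_{cc}\Lambda_{cc}=\kappa_c(y)\,(y_{\alpha'}-y_\alpha),\qquad\kappa_c\ge1,
\end{equation}
where $\kappa_c=\Lambda_{cc}\ell(D_\alpha,D_{\alpha'})/T$ is continuous in $y$.

Given $y$, let $y'$ vanish at the reference state and minimize
\begin{equation}
\sum_cS_{cc}\kappa_c\left(y'_{\alpha'}-y'_\alpha-\tilde\Delta_c/\kappa_c\right)^2 .
\end{equation}
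The map $y\mapsto y'$ is continuous, and its fixed points are exactly the solutions of Eq.~(\ref{sc3}).

The numbers $y'_\alpha$ are the potentials of a connected resistor network with a battery $\tilde\Delta_c/\kappa_c$ in each edge. By the maximum principle, a single battery produces no potential difference larger than its own voltage. Superposition gives $|y'_\alpha|\le\sum_c|\tilde\Delta_c|$. The map therefore sends this cube into itself, and Brouwer's theorem proves Property 2.

\section{Order of accuracy\label{app:order}}

Exact coefficients are understood as Taylor coefficients on a large periodic lattice. By the linked-cluster theorem they are trigonometric polynomials in $k$, independent of the lattice size. Sums over $k$ thus equal integrals in each fixed order.

\emph{From input to solution.} At $J=0$ we have $X_k=\Sigma_k=0$ and $\tilde\Delta_c=\Delta_c$. For any $D$, Eq.~(\ref{sc1}) is solved by $\Lambda=\mathrm{diag}(T/\ell)$ if $q\ne0$, and by $\Lambda=TS^{-1}$ if $q=0$. By Eq.~(\ref{hess}), its Jacobian in $\Lambda$ is invertible. For small $J$, the implicit function theorem gives an analytic solution $\Lambda(y,J)$ with $C=0$, uniformly on the cube above. By Property 1 there is no other.

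At $J=0$ all $\kappa_c$ equal one, so Eq.~(\ref{sc3}) has the single solution $y_\alpha=E_\alpha+\mathrm{const}$. Its Jacobian is a weighted Laplacian of the connected graph of states. This is invertible once the reference value is fixed. All solutions lie in the cube, so the solution stays unique and analytic for small $J$.

The exact quantities satisfy the same equations with the exact input. These equations involve $b_k$ and $h_k$ only through $\Sigma_k$, because $S_k$ is a Cauchy integral of $\phi(\omega)[G_k(\omega)+\chi_k]/\omega$ around the spectrum. Since the Jacobian is invertible, the input through order $r$ determines the solution through order $r$. This proves the first part of Property 3.

\emph{Input of arbitrary order.} Let $\mathcal W$ be spanned by products of SBO on sets of diameter at most $r$, with each factor centered in the atomic state. Modulo translations it has a finite basis, which includes the single-site operators. At $J=0$ different supports are orthogonal, so the Gram matrix of the Bloch sums is positive and independent of $k$.

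Orthonormalization therefore brings the compression $P\mathcal LP$ onto $\mathcal W$ to the form (\ref{L}), with finite $b_k$ and $h_k$ analytic in $J$. The atomic Liouvillian preserves $\mathcal W$, and each commutator with the hopping increases a diameter by at most one. For nonreal $\omega$, the Neumann series of $(\omega-\mathcal L)^{-1}L^\dagger_{ck}$ through order $r$ is thus an element $w$ of $\mathcal W$. It satisfies
\begin{equation}
(\omega-\mathcal L)w=L^\dagger_{ck}+O(J^{r+1}).
\end{equation}
Applying $P$ shows that the same holds with $P\mathcal LP$ in place of $\mathcal L$. The two resolvents, and by Eq.~(\ref{recover}) the two memory functions, agree through order $r$.

Now replace $b_k$, $h_k$, $X_k$ and $\tilde\Delta_c$ by their Taylor polynomials of degree $r$. Hermiticity is preserved, so the result is an admissible input for every $J$. This completes the proof of Property 3.

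\emph{Two-site input.} Give each bond $e$ its own factor $J_e$. Expand the real-space matrices $\Gamma_{ij}$, $\Sigma_{ij}$ and $K$ in monomials, and regard each monomial as a graph with multiple lines. Independent subsystems give block-diagonal matrices, so only connected graphs containing $i$ and $j$ contribute.

Suppose that removing one line $e$ disconnects such a graph. At $J_e=0$ the two sides are independent, and $\langle a_\xi\rangle=0$ on each. First-order perturbation theory in $J_e$ then gives
\begin{equation}
\partial\chi=\chi V\chi,\qquad\partial G=-GVG,\qquad\partial K=0 .
\end{equation}
Here $V$ is the bare hopping matrix between the ends of $e$. It is proportional to $vv^T$ in the hopping blocks and vanishes in the others.

By Eq.~(\ref{eom}), exactly these changes result from $\partial\Gamma=-V$ and $\partial\Sigma=0$. By Eq.~(\ref{recover}), no other choice produces them. Neither derivative depends on the remaining couplings. Apart from the single line itself, \emph{graphs that can be disconnected by removing one line do not contribute}.

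The lattice has no triangles. A connected graph with at most three lines on two or more bonds therefore has such a line. Through third order, $\Gamma$, $\Sigma$ and $K$ are thus sums of single-bond contributions. Local quantities are even in $J$, because the sign of $J$ can be changed by $a\to-a$ on one sublattice. Consequently, $K_{cc}\Lambda_{cc}$ is additive through third order as well. Summing over bonds gives Eq.~(\ref{input}). The same sign change shows that $X_k$ is odd in $J$ in the hopping blocks, as used in Sec.~\ref{sec:res1}.

\emph{Large coordination number.} If only one line of a graph is parallel to some axis, removing that line disconnects the graph. A contributing graph with $m\ge2$ lines therefore uses at most $\lfloor m/2\rfloor$ axes. There are $O(z^{\lfloor m/2\rfloor})$ such graphs through a given site. With $J=t/z$, all orders $m\geq3$ of the exact $\Gamma_k$ are thus $O(z^{-2})$.

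In the input (\ref{input}), the first-order term is proportional to $t\gamma_k$. The second-order terms are $O(1/z)$ and affine in $\gamma_k$, and higher terms are $O(z^{-2})$. Odd moments of $\gamma_k$ vanish, while $\int_k\gamma_k^{2l}=O(z^{-l})$. Hence, in the averaged equations, the first order vanishes, the second is $O(1/z)$, and every higher order is $O(z^{-2})$. Solving recursively gives the same estimates for $\Lambda$ and $D$.

Both the exact and the approximate $\Gamma_k$ thus equal their second-order Taylor polynomials up to $O(z^{-2})$ in every order of $t$. These polynomials coincide by Property 3, which proves Property 4.

\section{Two-site susceptibility at low temperature\label{app:dimer}}

For one species, the relevant part of the two-site ground state is
\begin{align}
&\left[1-n(n+1)\frac{J^2}{U^2}\right]|n,n\rangle\nonumber\\
&+\sqrt{n(n+1)}\,\frac JU\left(|n+1,n-1\rangle+|n-1,n+1\rangle\right),
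\end{align}
and its energy is lowered by $2n(n+1)J^2/U$. Adding an even particle leads to the symmetrized states $|n+1,n\rangle$ and $|n+2,n-1\rangle$. They are separated by $2U$ and coupled by $-J\sqrt w$, where $w=n(n+2)$.

To second order, the main pole has weight and energy
\begin{gather}
(n+1)\left(1+\frac{2nJ}U-\frac{wJ^2}{4U^2}\right),\\
\Dp-(n+1)J+\left[2n(n+1)-\frac w2\right]\frac{J^2}U .
\end{gather}
The second pole has weight $(n+1)wJ^2/4U^2$ and energy $\Dp+2U$. For holes, one interchanges $n$ and $n+1$ in these expressions and uses $w=n^2-1$ and $\Dh$. The odd sector follows from $J\to-J$. Summing weight divided by energy and collecting the terms in $J^2$ gives Eq.~(\ref{chi2}).

For two species there is no term in $J_AJ_B$, because an on-site correlator needs an even number of hops of each species. To find the term in $J_B^2$, set $J_A=0$. Let $H_B$ be the two-site Hamiltonian of the $B$ bosons, measured from the energy of its ground state $|0\rangle$, and let $\delta n=n_{B1}-m$.

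Adding an $A$ boson on site 1 leaves $|0\rangle$ unchanged. Its contribution to the susceptibility is $(n+1)\langle0|R|0\rangle$, where $R=(\Dp+H_B+U_{AB}\delta n)^{-1}$. Since $\langle0|\delta n|0\rangle=0$, the resolvent identity gives
\begin{equation}
\langle0|R|0\rangle=\frac1{\Dp}+\frac{U_{AB}^2}{\Dp^2}\langle0|\delta n\,R\,\delta n|0\rangle .
\end{equation}
To leading order, $\delta n|0\rangle$ consists of the two states with $\delta n=\pm1$, each with squared amplitude $m(m+1)J_B^2/U_B^2$. On them, $R^{-1}=\Dp+U_B\pm U_{AB}$. Removing an $A$ boson is treated in the same way, with $n+1\to n$, $\Dp\to\Dh$ and $U_{AB}\to-U_{AB}$. The two contributions add up to Eq.~(\ref{chiB}).

\end{document}
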